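\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A Boltzmann model for rod alignment with arbitrary noise]{The phase transition of a Boltzmann model for rod alignment with arbitrary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Boltzmann equation of Bertin, Droz and Gr\'egoire, in which two particles on the circle jump to their midpoint and are then displaced by a random angle. Carlen, Carvalho, Degond and Wennberg proved that a pitchfork bifurcation occurs when the first Fourier coefficient $\gamma_1$ of the noise crosses $\pi/4$, provided that the noise density is a trigonometric polynomial. We allow any even noise density and obtain global results. If $\gamma_1\le\pi/4$, every solution converges in $L^1$ to the uniform density. For every $\gamma_1>\pi/4$ a non-uniform equilibrium exists, and the order parameter of each such equilibrium is comparable to $(\gamma_1-\pi/4)^{1/2}$. In an interval above the threshold whose length does not depend on the noise, this equilibrium is unique up to rotation and nonlinearly stable, and its rotations attract an open dense set of initial data.
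\end{abstract}

\maketitle

\section{Introduction}

Large groups of agents that align with their neighbours pass from disorder to collective motion when the noise is lowered. The standard example is the Vicsek model \cite{Vicsek}. Bertin, Droz and Gr\'egoire \cite{BDG} replaced its many-body rule by binary collisions and arrived at a Boltzmann equation, whose spatially homogeneous version was derived from a particle system in \cite{CCDW13,CDW}. Related equations for polar rods appear in \cite{AT,BNK}. Our aim is to describe the phase transition of this model for a general noise, and for initial data that may be far from equilibrium.

With a constant collision rate (the Maxwellian case), the equation reads
\begin{equation}\label{eq:main}
\partial_t f=g*M(f,f)-f,\qquad
M(u,v)(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}u(x+\theta)\,v(x-\theta)\,d\theta .
\end{equation}
Here $f(t)$ and $g$ are probability densities on $\R/2\pi\Z$ with respect to $dx/2\pi$, so that the uniform density is $1$. The function $M(f,f)$ is the density of the midpoint of two independent particles, and $g$ is the density of the noise. \emph{Throughout, the only assumption on $g$ is that it is even.} We write $a_k$ and $\gamma_k$ for the Fourier coefficients of $f$ and $g$. The order parameter is $|a_1|$.

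The closest earlier work is that of Carlen, Carvalho, Degond and Wennberg \cite{CCDW}. They showed that the uniform density loses its linear stability at $\gamma_1=\pi/4$. For families of noises with finitely many non-zero Fourier coefficients and $\gamma_2>0$, they constructed a branch of even equilibria for $\pi/4<\gamma_1<\gamma_{max}$, computed its amplitude, and proved its linear stability under even perturbations. They left general noises open, pointing out that $\gamma_{max}$ might tend to $\pi/4$ as the number of modes grows. They also left open the convergence of the series of Ben-Naim and Krapivsky \cite{BNK}, which give a formal treatment of that case.

Without noise, Degond, Frouvelle and Raoul \cite{DFR} proved that Dirac masses are locally stable. For a related model with diffusion, Kanzler and Schmeiser \cite{KS} obtained decay to the uniform state for small perturbations and large diffusion, and carried out a formal bifurcation analysis. For the mean-field counterpart of \eqref{eq:main}, Frouvelle and Liu \cite{FL} described the whole dynamics by means of a free energy. No such functional is known for \eqref{eq:main}, and we know of no earlier result giving convergence for all initial data up to the threshold.

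Our results are the following, with $\eps=\gamma_1-\pi/4$.
\begin{itemize}
\item If $\eps\le0$, \emph{every} solution converges to $1$ in $L^1$ (Theorem~\ref{thm:sub}). The rate is exponential for $\eps<0$. For $\eps=0$ it is exponential or exactly $t^{-1/2}$ (Theorem~\ref{thm:bif}).
\item For \emph{every} $\eps>0$ there is a non-uniform equilibrium. All such equilibria satisfy $\eps\le|a_1|^2\le C\eps$ with an absolute constant $C$ (Theorem~\ref{thm:super}).
\item There is an absolute constant $\eps_0>0$ such that, for $0<\eps\le\eps_0$, the non-uniform equilibrium is unique up to rotation and nonlinearly stable. Every solution converges to an equilibrium, which is non-uniform for an open dense set of data (Theorem~\ref{thm:bif}).
\end{itemize}
Thus $\pi/4$ is the threshold of the nonlinear problem for every noise, and there is no hysteresis. We do not prove uniqueness or stability of the non-uniform equilibrium for $\eps>\eps_0$.

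The main new ingredient is a set of bounds valid on every compact invariant set, in which the positivity of $f$ takes the place of an entropy. One of them rests on a one-sided trigonometric approximation, an idea borrowed from the work of Beurling, Selberg and Vaaler \cite{Vaaler}. The remaining tools are classical: a degree argument as in \cite{Rab}, a Lyapunov--Schmidt reduction as in \cite{CR}, and an invariant cone of the kind used for inertial manifolds.

Section~\ref{sec:fourier} recalls the Fourier form of the equation and its linearization. The bounds on invariant sets are proved in Section~\ref{sec:bounds}. Sections~\ref{sec:sub} and~\ref{sec:super} treat the ranges $\eps\le0$ and $\eps>0$, and Section~\ref{sec:bif} describes the dynamics near the threshold. In Section~\ref{sec:bnk} we return to the model and the series of Ben-Naim and Krapivsky. Section~\ref{sec:conclusion} states what remains open.

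\section{Fourier series expansion and the linearized equation}\label{sec:fourier}

Integrals, norms and convolutions on the circle refer to $dx/2\pi$. Let $\cP\subset L^1$ be the set of probability densities, and put
\[
Q=g*M,\qquad \mu=\frac{4\gamma_1}{\pi}.
\]
Since $\|Q(u,v)\|_1\le\|u\|_1\|v\|_1$, equation \eqref{eq:main} is an ordinary differential equation in $L^1$. By Duhamel's formula, data in $\cP$ give global solutions in $\cP$, and these are the solutions we consider. The $\gamma_k$ are real, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:g2}
\gamma_2\ge2\gamma_1^2-1 .
\end{equation}
In particular $\gamma_2>0.23$ when $\gamma_1\ge\pi/4$, so the sign condition of \cite{CCDW} holds automatically there.

Let $a_k=\int fe^{-ikx}$, and let $h_k$ be the Fourier coefficients of $h=M(f,f)$. Write two independent points with density $f$ as $m+\theta$ and $m-\theta$, with $|\theta|\le\pi/2$. Then $m$ has density $h$, and independence gives
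\begin{equation}\label{eq:prod}
\E\big[e^{-ikm}\cos d\theta\big]=a_{(k+d)/2}\,a_{(k-d)/2}\qquad(k\equiv d \bmod 2).
\end{equation}
In particular $\E\cos2n\theta=|a_n|^2$. As in \cite{CCDW}, the equation becomes $\dot a_k=\gamma_kh_k-a_k$, where $h_{2k}=a_k^2$ and, for $f\in L^2$,
\begin{equation}\label{eq:odd}
h_k=\frac4\pi(-1)^{(k-1)/2}\sum_{n\in2\Z}\frac{a_n\,a_{k-n}}{k-2n}\qquad(k\text{ odd}).
\end{equation}
The first two equations are
\begin{equation}\label{eq:a1}
\dot a_1=(\mu-1)a_1-\frac\mu3\,\bar a_1a_2+\mu R,\qquad \dot a_2=\gamma_2a_1^2-a_2,
\end{equation}
where $R=\sum_{n\ge2}(-1)^n\bar a_na_{n+1}/(2n+1)$.

For $u=f-1$ we have $\dot u=(L-I)u+Q(u,u)$, with $L=2Q(1,\cdot)$. On functions of mean zero, $L$ is the Fourier multiplier with symbol $\ell_k=4\gamma_k\sin(k\pi/2)/(k\pi)$, and $\ell_{\pm1}=\mu$. Let $X$ be the space of real functions in $L^1$ whose Fourier coefficients of order $0$ and $\pm1$ vanish. Since $\sum_{|k|\ge2}\ell_k^2\le4-32/\pi^2<(7/8)^2$,
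\begin{equation}\label{eq:L}
\|Lw\|_1\le\|Lw\|_2\le\tfrac78\|w\|_1\qquad(w\in X).
\end{equation}

\section{Bounds on invariant sets}\label{sec:bounds}

By an \emph{invariant set} we mean a non-empty compact set $\Omega\subset\cP$ that is a union of trajectories defined for all $t\in\R$. An equilibrium is an example. For $f\in\cP$, the function $Q(f,f)$ lies in the closed convex hull of the translates of $g$, which is compact in $L^1$. By Duhamel's formula every solution is therefore precompact, and its $\omega$-limit set is an invariant set.

Fix an invariant set $\Omega$ and define
\[
A_k=\max_\Omega|a_k|,\qquad \rho=A_1,\qquad \tau=|\gamma_2|\rho^2,\qquad B=\sup_{k\ge3}A_k .
\]
A bounded solution on $\R$ of $\dot y=-\lambda y+F$, with $\lambda>0$, is given by
\begin{equation}\label{eq:duh}
y(t)=\int_0^\infty e^{-\lambda\sigma}F(t-\sigma)\,d\sigma .
\end{equation}
Hence $A_k\le|\gamma_k|\max_\Omega|h_k|$. In particular $A_2\le\tau$, $A_4\le\tau^2$ and $A_{2k}\le A_k^2$.

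\begin{lemma}\label{lem:low}
We have $\rho^2\le\gamma_1^2/(2-\gamma_1^2)$. If $\gamma_1\le0$, then $\rho\le1/4$. If $\gamma_1\le0$, or $\gamma_2\le0$, or $\gamma_3<-1/2$, then $\tau\le1/12$.
\end{lemma}

\begin{proof}
Since $h$ is a probability density, $|h_1|^2\le(1+|h_2|)/2\le(1+\rho^2)/2$. This gives the first claim.

By \eqref{eq:prod}, $|h_1-a_1|\le\E(1-\cos\theta)\le\E\sin^2\theta\le1/2$. For $\gamma_1\le0$ we write $\dot a_1=-(1+|\gamma_1|)a_1+\gamma_1(h_1-a_1)$ and obtain $\rho\le1/4$, so that $\tau\le1/16$.

If $\gamma_2\le0$, then \eqref{eq:g2} gives $\gamma_1^2\le1/2$ and $\tau\le\frac23(1-2\gamma_1^2)\gamma_1^2\le1/12$.

Finally let $\gamma_1,\gamma_2>0$ and $\gamma_3<-1/2$. Integrating $(1+\cos x)(\cos x-\frac34)^2\ge0$ against $g$ gives $\gamma_2\le\gamma_3-\frac34\gamma_1+\frac54<\frac34(1-\gamma_1)$. With \eqref{eq:g2} this forces $\gamma_1<0.77$. Since $(1-\gamma_1)\gamma_1^2\le4/27$, we get $\tau\le\frac19(2-0.77^2)^{-1}<1/12$.
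\end{proof}

In the rest of this section we assume
\begin{equation}\label{eq:H}
\rho^2\le0.45\qquad\text{and}\qquad\gamma_1^2\rho^2\le0.28 .\tag{H}
\end{equation}
By Lemma~\ref{lem:low}, this holds for every $\Omega$ if $\gamma_1\le0.7855$, a number larger than $\pi/4$. It also holds for every noise if $\rho^2\le0.28$.

The sum \eqref{eq:odd} involves arbitrarily high modes, about which nothing is known yet. The first step is to replace it by an inequality that allows an induction on $k$.

\begin{lemma}\label{lem:sup}
Under \eqref{eq:H}, $B\le0.477$. If moreover $\tau\le0.35$, then $B\le0.377$.
\end{lemma}

\begin{proof}
Let $\alpha=1.152$, $\beta=0.216$ and $\psi(\theta)=\alpha\cos\theta-\beta\cos3\theta$. With $c=\frac65\cos\theta$ we have $1-\psi=\frac12(1-c)^2(2+c)\ge0$. So \eqref{eq:prod} gives, for odd $k$,
\begin{equation}\label{eq:tri}
\big|h_k-\alpha\,a_{(k+1)/2}a_{(k-1)/2}+\beta\,a_{(k+3)/2}a_{(k-3)/2}\big|\le\E(1-\psi(\theta)).
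\end{equation}
On $[-\pi/2,\pi/2]$ we have the expansion $1-\psi=\sum_{n\ge0}(-1)^nd_n\cos2n\theta$, where
\[
d_0=1-\frac2\pi\Big(\alpha+\frac\beta3\Big),\qquad
d_n=\frac4\pi\Big(\frac{\alpha}{4n^2-1}+\frac{3\beta}{4n^2-9}\Big)\quad(n\ge1).
\]
All $d_n$ are positive, $d_1>0.3239$, and $d_0,d_2,d_4,d_8$ are less than $0.221$, $0.216$, $0.039$, $0.01$ respectively. Averaging the expansion at $\theta=0$ and $\theta=\pi/2$ gives $\sum_{n\text{ even}}d_n=0.532$. It follows that the other coefficients of even index add up to less than $0.049$.

Suppose that $\tau\le T$, and that $A_n^2\le e$ for all even $n\ge6$. Then $\E(1-\psi)\le\delta-d_1|a_1|^2$ whenever
\[
\delta\ge0.221+0.216\,T^2+0.039\,T^4+0.01\,T^8+0.049\,e .
\]
Each row of the table below satisfies this inequality, as well as $\max(T,b_3)\le b$ and
\begin{gather*}
\frac{1.025\,T^2+\delta}{1+\beta}\le b_3,\qquad
\alpha Tb_3+0.04\,T^4+\delta\le b,\\
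b\max\{\alpha T^2+\beta T,\ (\alpha+\beta)b^2\}+\delta\le b .
\end{gather*}
\[
\begin{array}{c|c|c|c|c}
T&e&\delta&b_3&b\\\hline
0.45&1&0.316&0.431&0.542\\
0.45&0.0863&0.271&0.394&0.477\\
0.35&0.0518&0.251&0.310&0.377
\end{array}
\]
We claim that the hypotheses of a row imply $B\le b$.

For $k=3$, \eqref{eq:tri} gives $\dot a_3=-(1+\beta\gamma_3)a_3+\gamma_3F$, with
\[
|F|\le\alpha T|a_1|-d_1|a_1|^2+\delta\le1.025\,T^2+\delta .
\]
If $\gamma_3\ge-1/2$, then $|\gamma_3|/(1+\beta\gamma_3)\le1/(1+\beta)$, so $A_3\le b_3$. Otherwise $\tau\le1/12$, and the same estimate with $1/12$ in place of $T$ gives $A_3\le(0.23+0.049e)/(1-\beta)\le b_3$.

For $k=5$ we use $\beta T^2|a_1|-d_1|a_1|^2\le0.04\,T^4$ and find $A_5\le\alpha Tb_3+0.04\,T^4+\delta\le b$. Next, $A_7\le(\alpha T^2+\beta T)b+\delta\le b$.

We now argue by induction on $k$. For even $k\ge4$ we have $A_k\le A_{k/2}^2\le b^2$. For odd $k\ge9$, each product in \eqref{eq:tri} has one odd and one even index, both in $[3,k)$. Hence $A_k\le(\alpha+\beta)b^3+\delta\le b$. This proves the claim.

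The first row always applies. Each row allows $e=b^4$ in the next one, and the lemma follows.
\end{proof}

The second use of positivity gives a bound in $L^2$. Define
\[
S=\sum_{k\ge3,\ k\text{ odd}}|a_k|^2,\qquad Z^2=\sup_\Omega\sum_{n\ge6,\ n\text{ even}}|a_n|^2 .
\]

\begin{lemma}\label{lem:l2}
Under \eqref{eq:H}, we have $|a_1|^2/\gamma_1^2+S\le0.77$ on $\Omega$, and $Z\le0.93B$. (If $\gamma_1=0$, then $\rho=0$ and the first term is omitted.)
\end{lemma}

\begin{proof}
Fix $0<q<1$ and put $y_k=q^{2k}|a_k|^2$. The function $\tilde h=\sum q^{|k|}h_ke^{ikx}$ is non-negative, so $\int\tilde h(x)\tilde h(x+\pi)\ge0$. Since $h_{2k}=a_k^2$, this says that
\[
\sum_{k\ge1,\ k\text{ odd}}q^{2k}|h_k|^2\le\frac12+\sum_{k\ge1}y_k^2 .
\]
Let $U$ and $Z_q^2$ be the maxima over $\Omega$ of $y_1/\gamma_1^2+y_3+y_5+\cdots$ and of $y_6+y_8+\cdots$. Both are finite. By \eqref{eq:duh} and Jensen's inequality,
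\[
U\le\frac12+\max_\Omega\sum_{k\ge1}y_k^2,\qquad Z_q^2\le\max_\Omega\sum_{k\ge3}y_k^2 .
\]
Now $y_1^2\le0.28\,y_1/\gamma_1^2$ by \eqref{eq:H}. Also $y_k\le B^2\le0.28$ for $k\ge3$, and $y_n\le B^4$ for even $n\ge6$. Therefore
\[
U\le\tfrac12+0.28\,U+\tau^4+\tau^8+B^4Z_q^2,\qquad Z_q^2\le B^2(U+\tau^4)+B^4Z_q^2 .
\]
With $\tau\le0.45$ and $B\le0.477$, these give $B^4Z_q^2\le0.0125\,U+0.0006$, then $U\le0.77$, and then $Z_q^2\le0.86B^2$. It remains to let $q\to1$.
\end{proof}

In particular $\Omega\subset L^2$, and \eqref{eq:odd} can be used. It yields bounds that vanish with $\rho$.

\begin{lemma}\label{lem:hom}
Assume \eqref{eq:H} and $\tau\le0.35$. Then $B\le3.2\,\rho\tau$, and $|R|\le0.27\,\rho\tau$ on $\Omega$.
\end{lemma}

\begin{proof}
We know that $\rho\le0.671$, $B\le0.377$ and $Z\le0.351$. For odd $k\ge1$ put
\[
w_k^2=\sum_{n\ge6,\ n\text{ even}}\Big(\frac1{|k-2n|}+\frac1{k+2n}\Big)^2 .
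\]
We have $\sum_{n\in2\Z}(k-2n)^{-2}=\pi^2/8$. By convexity, $\sum_{n\ge6,\,n\text{ even}}(2n+c)^{-2}\le1/(40+4c)$ for $c>-10$. Minkowski's inequality then shows that $w_1,w_3,w_5,w_7,w_9$ are at most $0.318$, $0.33$, $0.353$, $0.41$, $0.615$ respectively, and that $w_k\le1.22$ for $k\ge11$.

Consider in \eqref{eq:odd} the terms with $|n|\ge6$. Those with $|k-n|=1$ have numerator at most $\rho B^2$. By the Cauchy--Schwarz inequality, the others add up to at most $BZw_k$. We estimate the terms with $|n|\le4$ individually. For odd $k\ge7$ this gives
\begin{multline*}
\frac\pi4A_k\le B\Big[\frac1k+\tau\Big(\frac1{k-4}+\frac1{k+4}\Big)+\tau^2\Big(\frac1{|k-8|}+\frac1{k+8}\Big)\\
+\rho B\Big(\frac1{k-2}+\frac1{k+2}\Big)+Zw_k\Big].
\end{multline*}
The bracket is at most $0.645$ for $k=7$, $0.613$ for $k=9$, and $0.688$ for $k\ge11$. Thus $A_k\le0.88B$. Since $A_n\le B^2$ for even $n\ge6$, we conclude that $B=\max(A_3,A_4,A_5)$. Moreover $A_4\le\tau^2\le\rho\tau$.

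For $k=3$ we include the term $n=0$ in the damping rate before applying \eqref{eq:duh}. Together with the cases $k=5$ and $k=1$, we obtain
\begin{align}
A_3&\le\frac{|\gamma_3|}{\pi/4+\gamma_3/3}\Big[\rho\tau\Big(1+\frac\tau5\Big)+B\Big(\frac\tau7+\frac{\tau^2}{11}+Zw_3\Big)\Big],\label{eq:A3}\\
\Big(\frac\pi4-\frac15\Big)A_5&\le\tau A_3+\frac{\rho\tau^2}3+B\Big(\frac\tau9+\frac{\tau^2}{13}+\frac{\rho B}7+Zw_5\Big),\label{eq:A5}\\
|R|&\le A_3\Big(\frac\tau5+\frac{\tau^2}7\Big)+B\Big(\frac{\tau^2}9+Zw_1\Big).\label{eq:R}
\end{align}
The last parenthesis in \eqref{eq:A5} is at most $0.21$.

If $\gamma_3\ge-1/2$, the prefactor in \eqref{eq:A3} is at most $0.894$, and
\[
A_3\le0.957\rho\tau+0.159B,\qquad A_5\le0.773\rho\tau+0.455B .
\]
Hence $B\le1.42\rho\tau$, $A_3\le1.19\rho\tau$ and $Z\le0.93B\le0.311$. Then \eqref{eq:R} gives $|R|\le0.265\rho\tau$.

If $\gamma_3<-1/2$, the prefactor is at most $2.22$ and $\tau\le1/12$. So
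\[
A_3\le2.26\rho\tau+0.286B,\qquad A_5\le0.05\rho\tau+0.51B .
\]
Hence $B\le3.2\rho\tau$ and $Z\le0.167$, and \eqref{eq:R} gives $|R|\le0.23\rho\tau$.
\end{proof}

\section{Global stability of the uniform density}\label{sec:sub}

\begin{theorem}\label{thm:sub}
Let $g$ be an even probability density with $\gamma_1\le\pi/4$. Then every solution of \eqref{eq:main} converges to $1$ in $L^1$. In particular, $1$ is the only equilibrium. If $\gamma_1<\pi/4$, the convergence is exponential.
\end{theorem}

At an equilibrium $a_2=\gamma_2a_1^2$, so for $\gamma_2>0$ the term $-\bar a_1a_2/3$ in \eqref{eq:a1} damps $a_1$. Along a general trajectory $a_2$ lags behind $\gamma_2a_1^2$, and this term may have the wrong sign. The next lemma controls the lag.

\begin{lemma}\label{lem:lag}
Let $\Omega$ satisfy \eqref{eq:H}, with $\gamma_1,\gamma_2,\rho>0$. Put $\Theta=\sup_\Omega|a_1R|/\rho^2$. Then
\begin{equation}\label{eq:lag}
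\frac\tau3\le\Theta+\frac{\Theta^2}{2-\pi\tau}+5(\mu-1)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $v=a_1/\rho$ and $z=a_2/\tau-v^2$, so that $|v|\le1$ and $|z|\le2$. By \eqref{eq:a1},
\[
\dot v=(\mu-1)v-\frac{\mu\tau}3\,\bar v\,(v^2+z)+\frac{\mu R}\rho,\qquad \dot z=-z-2v\dot v .
\]
Consider a point of $\Omega$ where $V=|v|^2+|z|^2/2$ is maximal, and write $s=|v|^2$, $\zeta=|z|$ there. At this point $\dot V=0$. Also $V\ge1$, that is, $1-s\le\zeta^2/2$. The identity $\dot V/2=\re[(\bar v-\bar zv)\dot v]-\zeta^2/2$ gives
\begin{multline*}
0\le(\mu-1)\Big[s-\re(\bar zv^2)+\frac{\zeta^2}2\Big]
-\frac{\mu\tau}3\Big[s^2+(1-s)\re(\bar zv^2)-s\zeta^2\Big]\\
+\mu(1+\zeta)\Theta-\frac{\mu\zeta^2}2 .
\end{multline*}
The first bracket lies in $[0,5]$, because $s-s\zeta+\zeta^2/2\ge s-s^2/2$. For the second, we use
\[
s^2\ge1-\zeta^2,\qquad (1-s)s\le\min(\zeta^2/2,\,1/4)\le\zeta/\sqrt8 .
\]
So the second bracket is at least $1-(2+1/\sqrt8)\zeta^2\ge1-\frac{3\pi}4\zeta^2$. Dividing by $\mu$, we find
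\[
\frac\tau3\le5(\mu-1)_++\Theta+\Theta\zeta-\frac{2-\pi\tau}4\,\zeta^2 .
\]
Maximizing over $\zeta$ gives \eqref{eq:lag}.
\end{proof}

\begin{proposition}\label{prop:small}
Let $\mu\le1+10^{-4}$, and let $\Omega\ne\{1\}$ be an invariant set. Then $\gamma_1,\gamma_2>0$ and $0<\tau\le150(\mu-1)$.
\end{proposition}

\begin{proof}
Here $\gamma_1\le0.7855$, so \eqref{eq:H} holds. If $\rho=0$, Lemma~\ref{lem:hom} gives $\Omega=\{1\}$. Hence $\rho>0$.

Suppose that $\gamma_1\le0$ or $\gamma_2\le0$. Then $\mu\le0.901$ by \eqref{eq:g2}, and $\tau\le1/12$. From \eqref{eq:a1} and Lemma~\ref{lem:hom} we get $(1-\mu)\rho\le|\mu|(\frac13+0.27)\rho/12$, which is impossible. Thus $\gamma_1,\gamma_2>0$.

Next we exclude $0.35\le\tau\le0.45$. Group the terms of $R$ according to their even index. Since $11^{-2}+13^{-2}+15^{-2}+17^{-2}<0.15^2$, the Cauchy--Schwarz inequality bounds the terms with even index at least $6$ by $0.15\,Z(S-|a_3|^2)^{1/2}$. As $Z\le0.93\cdot0.477<0.444$, it follows that
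\[
|R|\le\sqrt S\,\Big[\Big(\frac\tau5+\frac{\tau^2}7\Big)^2+\Big(\frac{\tau^2}9+0.0666\Big)^2\Big]^{1/2}\le0.34\,\tau\sqrt S .
\]
The last inequality needs checking only at $\tau=0.35$ and $\tau=0.45$, since the bracket divided by $\tau^2$ is convex. Lemma~\ref{lem:l2} gives $|a_1|\sqrt S\le0.77\gamma_1/2$. As $\tau\le\rho^2$, we obtain $\Theta\le0.103$. Then \eqref{eq:lag} implies
\[
\frac\tau3\le0.1035+\frac{0.103^2}{2-\pi\tau}.
\]
The right side is convex in $\tau$. It is less than $0.116$ at $\tau=0.35$ and less than $0.122$ at $\tau=0.45$. So the inequality fails on the whole interval.

Therefore $\tau<0.35$, and Lemma~\ref{lem:hom} gives $\Theta\le0.27\tau$. Since $\tau/(2-\pi\tau)\le0.389$, inequality \eqref{eq:lag} yields $0.034\,\tau\le5(\mu-1)_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For $\mu\le1$, Proposition~\ref{prop:small} shows that every $\omega$-limit set is $\{1\}$. Let $\mu<1$. By \eqref{eq:L}, the semigroup $e^{t(L-I)}$ decays at the rate $\min(1-\mu,1/8)$ on functions of mean zero. Since $u=f-1$ tends to $0$ and $\|Q(u,u)\|_1\le\|u\|_1^2$, Gronwall's lemma gives exponential decay.
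\end{proof}

\section{Non-uniform equilibria above the threshold}\label{sec:super}

From now on, $C$ and the constants in $O(\cdot)$ are absolute, except in statements about $t\to\infty$, where they may depend on the solution.

\begin{theorem}\label{thm:super}
Let $g$ be an even probability density with $\eps=\gamma_1-\pi/4>0$.
\begin{itemize}
\item[(i)] Every solution either converges to $1$ in $L^1$ or satisfies
\[
\eps\le\limsup_{t\to\infty}|a_1(t)|^2\le C\eps .
\]
In particular, $\eps\le|a_1|^2\le C\eps$ at every non-uniform equilibrium.
\item[(ii)] There is an even non-uniform equilibrium in $\cP$.
\end{itemize}
\end{theorem}

The lower bound in (i) is uniform in the noise. This is what allows the passage from finitely many modes to a general $g$.

\begin{proof}
(i) Let $\Omega\neq\{1\}$ be the $\omega$-limit set, so that $\rho=\limsup|a_1(t)|$. If $\mu\le1+10^{-4}$, the upper bound follows from Proposition~\ref{prop:small} and $\gamma_2>0.23$. Otherwise it follows from $\rho\le1$.

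Suppose that $\rho^2<\eps$. Since $\eps<0.215$, Lemma~\ref{lem:hom} applies, and it shows that $\rho>0$. At a point of $\Omega$ where $|a_1|=\rho$, equation \eqref{eq:a1} gives
\[
0=\re(\bar a_1\dot a_1)\ge(\mu-1)\rho^2-0.61\,\mu\tau\rho^2 .
\]
Thus $\rho^2\ge\tau\ge\eps/(0.61\gamma_1)>\eps$, a contradiction.

(ii) Let $g_n$ be the Fej\'er mean of $g$ of degree $n$. Take $n$ so large that its first coefficient $\gamma_1^{(n)}$ exceeds $\pi/4$. Let $K_n$ be the set of even trigonometric polynomials of degree at most $n$ in $\cP$. In the coordinates $a_1,\dots,a_n$ it is a compact convex body with $1$ in its interior, and $\Phi(f)=g_n*M(f,f)$ maps $K_n$ into itself.

Suppose that $1$ is the only fixed point of $\Phi$. The homotopy $\lambda\Phi+(1-\lambda)$, $0\le\lambda\le1$, has no fixed point on $\partial K_n$, so $I-\Phi$ has Brouwer degree $1$ on $K_n$. But its Jacobian matrix at $1$ is diagonal, with entries $1-\ell_k$ computed for $g_n$, and only the first entry is negative. So the degree is $-1$, a contradiction.

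Hence there is a fixed point $f_n\ne1$, and $|a_1(f_n)|^2\ge\gamma_1^{(n)}-\pi/4$ by (i). Now $\|f_n-Q(f_n,f_n)\|_1\le\|g_n-g\|_1\to0$, and the functions $Q(f_n,f_n)$ lie in a compact set. A subsequence of $(f_n)$ therefore converges to an even equilibrium with $|a_1|^2\ge\eps$.
\end{proof}

\section{The bifurcation for a general noise}\label{sec:bif}

\begin{theorem}\label{thm:bif}
There is an absolute constant $\eps_0>0$ such that the following holds for every even probability density $g$ with $0\le\eps=\gamma_1-\pi/4\le\eps_0$.
\begin{itemize}
\item[(i)] If $\eps=0$, a solution either converges to $1$ exponentially fast, or satisfies $|a_1(t)|^2\sim3/(2\gamma_2t)$ and $\|f(t)-1\|_1\asymp t^{-1/2}$. The second case occurs for $f(0)=1+c\cos x$ with $c\neq0$ small.
\item[(ii)] If $\eps>0$, the non-uniform equilibria are the rotations of a single even density $f_*$. It is Lyapunov stable in $L^1$, and
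\[
a_1(f_*)=\sqrt{\frac{12\,\eps}{\pi\gamma_2}}+O(\eps^{3/2}).
\]
\item[(iii)] If $\eps>0$, every solution converges exponentially fast in $L^1$, either to $1$ or to a rotation of $f_*$. The second case occurs for an open dense set of initial data in $\cP$, and the error is then $O(e^{-\lambda t})$ with $\lambda=8\eps/\pi-C\eps^2$.
\end{itemize}
\end{theorem}

The leading terms of the amplitude and of the rate agree with those found in \cite{CCDW} for finitely many modes. No symmetry or smallness is required of the initial data.

\begin{proof}
Put $\eta=\mu-1=4\eps/\pi$. We will choose a small absolute constant $r$, and then $\eps_0$ small compared with $r^2$.

\smallskip\noindent\emph{Step 1: all solutions come close to $1$.}
Let $\Omega$ be an invariant set. By Proposition~\ref{prop:small} and Lemmas~\ref{lem:l2} and~\ref{lem:hom}, we have $\rho\le C\sqrt\eta$, and $\tau,B,Z\le C\rho$. Split $u=f-1$ into its even and odd Fourier modes, $u=u_e+u_o$. On $\Omega$ we then have $\|u_e\|_2\le C\rho$, $\|Lu\|_2\le C\rho$ and $\|u_o\|_1\le1$. Since $\dot u_o=-u_o+Lu+2Q(u_e,u_o)$, formula \eqref{eq:duh} gives $\|u\|_1\le C\sqrt\eta$ on $\Omega$.

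\smallskip\noindent\emph{Step 2: the reduced equation.}
Write $u=2\re(ae^{ix})+w$, with $a=a_1$ and $w\in X$. Then
\begin{equation}\label{eq:sys}
\dot a=\eta a+N(a,w),\qquad \dot w=(L-I)w+G(a,w),
\end{equation}
where $N$ and $G$ are the components of $Q(u,u)$. They are quadratic, with absolute bounds. By \eqref{eq:L} and the contraction principle, the equation $w=(I-L)^{-1}G(a,w)$ has a unique small solution $w=W(a)$. It is analytic in $(a,\bar a)$ on a complex neighbourhood of $0$ of absolute size, with $\|W(a)\|_1\le C|a|^2$ and $\|DW(a)\|\le C|a|$.

By uniqueness, $W$ commutes with rotations and with the reflection $x\mapsto-x$. Hence
\[
\eta a+N(a,W(a))=a\,p(s),\qquad s=|a|^2,
\]
for a real analytic, real-valued function $p$. The second Fourier coefficient of $W(a)$ is $\gamma_2a^2$. So \eqref{eq:a1} and Cauchy's estimates give
\[
p(s)=\eta-\frac{\mu\gamma_2}3s+O(s^2),\qquad p'(s)=-\frac{\mu\gamma_2}3+O(s).
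\]
As $\gamma_2>0.23$, we have $-1\le p'\le-1/20$ on $[0,r^2]$. Thus $p$ has exactly one zero there, namely $s_*=12\eps/(\pi\gamma_2)+O(\eps^2)$, and $s_*\le r^2/4$. The function $f_*=1+2\sqrt{s_*}\cos x+W(\sqrt{s_*})$ is even and stationary.

\smallskip\noindent\emph{Step 3: an invariant cone.}
Let $y=\|w-W(a)\|_1$ and $p=p(s)$. Time derivatives of norms are understood as right derivatives. While $|a|,y\le r$, we have $|p|\le2r^2$, and \eqref{eq:sys} and \eqref{eq:L} give
\[
|\dot a-ap|\le C(|a|+y)y,\qquad \dot y\le-\frac y8+C(|a|+y)y+C|a||\dot a| .
\]
For small $r$ it follows that
\begin{equation}\label{eq:y}
\dot y\le-y/9+Cs|p| .
\end{equation}

Consider a solution $f\not\equiv1$. By Step 1 it satisfies $|a|,y<r/2$ at some time. When $y\ge|a|$, we have $\dot y\le-y/10$ and $|\dot a|\le y/20$. So either $y>|a|$ for ever and $f\to1$ exponentially, or the solution enters the cone $\{y\le|a|\}$ at a time $t_1$, with $|a(t_1)|<r/2$. It cannot leave the cone while $|a|\le r$. In the cone $a\neq0$ and
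\begin{equation}\label{eq:cone}
\frac d{dt}\log s=2p+O(y),\qquad \frac d{dt}\arg a=O(y).
\end{equation}
By \eqref{eq:y}, there is an absolute constant $K$ such that, for small $r$,
\begin{equation}\label{eq:logs}
\frac d{dt}(\log s+Ky)\le2p+|p|,\qquad \frac d{dt}(\log s-Ky)\ge2p-|p| .
\end{equation}
Take $r$ so small that $e^{Kr}\le2$. Use the first inequality on the time intervals where $s\ge s_*$, and the second on those where $s\le s_*$. This gives
\begin{equation}\label{eq:trap}
\tfrac12\min(s(t_1),s_*)\le s(t)\le2\max(s(t_1),s_*)\le r^2/2 .
\end{equation}
So the solution stays in the cone, with $|a|<r$, for all $t\ge t_1$.

\smallskip\noindent\emph{Step 4: the case $\eps=0$.}
Here $-s\le p\le-s/20$. For a solution in the cone, \eqref{eq:logs} gives $s\asymp1/t$, and then \eqref{eq:y} gives $y=O(t^{-2})$. By \eqref{eq:cone}, the derivative of $1/s$ is $2\gamma_2/3+O(1/t)$. The datum $1+c\cos x$ lies in the cone, since $y=O(c^2)$. This proves (i).

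\smallskip\noindent\emph{Step 5: convergence for $\eps>0$.}
In the cone, let $H=|p|+\kappa y$ with $\kappa>0$. By \eqref{eq:y} and \eqref{eq:cone},
\begin{equation}\label{eq:Hdot}
\dot H\le-\big(2|p'(s)|-C\kappa\big)s|p|-\big(\kappa/9-Cs\big)y .
\end{equation}
Choosing first $\kappa$ and then $r$ small, we get $\dot H\le-sH/20$. Since $s$ is bounded below by \eqref{eq:trap}, both $s-s_*$ and $y$ decay exponentially. By \eqref{eq:cone}, $\arg a$ converges at the same rate. So $f(t)$ converges to a rotation of $f_*$.

Data near $f_*$ lie in the cone and have $H(0)$ small. For them $H$ decreases, and the total variation of $\arg a$ is at most $CH(0)/s_*$. This proves Lyapunov stability. Applied to stationary solutions, the convergence result shows that each non-uniform equilibrium is a rotation of $f_*$. Such an equilibrium exists in $\cP$ by Theorem~\ref{thm:super}, so $f_*\in\cP$.

To find the rate, use \eqref{eq:Hdot} for large $t$ with $\kappa=36Cs_*$. Since $s\to s_*$ and $|p'(s_*)|s_*=\eta+O(\eta^2)$, we obtain $\dot H\le-(2\eta-C'\eta^2)H$ with $C'$ absolute.

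\smallskip\noindent\emph{Step 6: the generic case.}
A solution converges to a rotation of $f_*$ if and only if $y<|a|<r/2$ at some time. This is an open condition on the initial datum.

To prove density, fix $f_0\in\cP$. Let $J$ be the set of $\sigma\in[0,1]$ for which the solution $f^\sigma$ starting from $(1-\sigma)f_0+\sigma f_*$ tends to $1$. It is closed, and $1\notin J$. The solutions of \eqref{eq:sys} that stay small for all $t\ge0$ satisfy
\[
a(t)=-\int_t^\infty e^{\eta(t-t')}N\,dt',\qquad
w(t)=e^{t(L-I)}w(0)+\int_0^te^{(t-t')(L-I)}G\,dt' .
\]
By the contraction principle, their initial data form the graph $a=\chi(w)$ of an analytic function, and they tend to $0$. This is the local stable manifold of $1$.

Let $\sigma_0\in J$, and choose $T$ such that $f^{\sigma_0}(T)$ is very close to $1$. If $\sigma\in J$ is near $\sigma_0$, then $f^\sigma$ stays very close to $1$ after time $T$, because Step 3 shows that $|a|\le y$ and that $y$ decreases. Near $\sigma_0$, the set $J$ is therefore the zero set of the analytic function $\sigma\mapsto a^\sigma(T)-\chi(w^\sigma(T))$. It follows that the set of accumulation points of $J$ is open and closed in $[0,1]$. It does not contain $1$, so it is empty. Thus $J$ is finite, and $f_0$ is a limit of data whose solutions converge to rotations of $f_*$.
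\end{proof}

\section{The model and the series of Ben-Naim and Krapivsky}\label{sec:bnk}

In the model of \cite{BNK}, collisions align the rods exactly and the noise is a diffusion:
\begin{equation}\label{eq:bnk}
\partial_tf=D\,\partial_x^2f+M(f,f)-f,\qquad D>0 .
\end{equation}
The critical value of $D$ obtained there from linear stability is $4/\pi-1$. It is the exact threshold for the existence of ordered steady states.

\begin{corollary}
Equation \eqref{eq:bnk} has a non-uniform steady state in $\cP$ if and only if $D<4/\pi-1$.
\end{corollary}

\begin{proof}
The steady states are the solutions of $a_k=h_k/(1+Dk^2)$. These are the equilibria of \eqref{eq:main} when $g$ is the periodized Laplace density, for which $\gamma_k=1/(1+Dk^2)$. Apply Theorems~\ref{thm:sub} and~\ref{thm:super}.
\end{proof}

The method of integer partitions of \cite{BNK}, adapted to \eqref{eq:main} in \cite[Section 6]{CCDW}, treats a real $a_1$ as a parameter. It solves the stationary equations with $k\ge2$ by formal series
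\begin{equation}\label{eq:series}
a_k=\sum_{n\ge0}p_{k,n}\,a_1^{k+2n}.
\end{equation}

\begin{corollary}
There is an absolute constant $r_0>0$ such that, for every even noise density, all the series \eqref{eq:series} converge for $|a_1|<r_0$.
\end{corollary}

\begin{proof}
The stationary equations with $k\ge2$ are the Fourier form of $w=(I-L)^{-1}G(a_1,w)$. Since $G$ is quadratic, they determine the formal solution order by order. So \eqref{eq:series} is the Taylor series of the $k$-th Fourier coefficient of the analytic function $W$ from Step~2 above. The construction of $W$ uses no condition on $\gamma_1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every even noise density, the Maxwellian model \eqref{eq:main} has a continuous phase transition at $\gamma_1=\pi/4$, with critical exponent $1/2$. The limit of every solution is now known for $\gamma_1\le\pi/4$, and the possible limits are classified for $\gamma_1\le\pi/4+\eps_0$. For all larger $\gamma_1$ we have the existence of ordered equilibria and two-sided bounds on their order parameter.

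One would like the picture of Theorem~\ref{thm:bif} to hold on the whole range $\pi/4<\gamma_1<1$: a single ordered equilibrium up to rotation, attracting generic data. We have not proved this, and we have not computed $\eps_0$. The estimates of Section~\ref{sec:bounds} require the order parameter to be of moderate size. For weak noise the equilibria should instead be close to Dirac masses, and the discontinuity of the midpoint at antipodal pairs must then be handled directly, as it is in \cite{DFR} for the noiseless model. The hard-sphere collision rate is also not covered, since it destroys the identity $h_{2k}=a_k^2$ on which our bounds rest.

\begin{thebibliography}{99}

\bibitem{AT} I. S. Aranson and L. S. Tsimring. Pattern formation of microtubules and motors: inelastic interaction of polar rods. \emph{Phys. Rev. E}, 71:050901, (2005).

\bibitem{BNK} E. Ben-Naim and P. L. Krapivsky. Alignment of rods and partition of integers. \emph{Phys. Rev. E}, 73:031109, (2006).

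\bibitem{BDG} E. Bertin, M. Droz and G. Gr\'egoire. Boltzmann and hydrodynamic description for self-propelled particles. \emph{Phys. Rev. E}, 74:022101, (2006).

\bibitem{CCDW} E. Carlen, M. C. Carvalho, P. Degond and B. Wennberg. A Boltzmann model for rod alignment and schooling fish. \emph{Nonlinearity}, 28:1783--1803, (2015). Section numbers refer to the first version of arXiv:1404.3086.

\bibitem{CCDW13} E. Carlen, R. Chatelin, P. Degond and B. Wennberg. Kinetic hierarchy and propagation of chaos in biological swarm models. \emph{Physica D}, 260:90--111, (2013).

\bibitem{CDW} E. Carlen, P. Degond and B. Wennberg. Kinetic limits for pair-interaction driven master equations and biological swarm models. \emph{Math. Models Methods Appl. Sci.}, 23:1339--1376, (2013).

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz. Bifurcation from simple eigenvalues. \emph{J. Funct. Anal.}, 8:321--340, (1971).

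\bibitem{DFR} P. Degond, A. Frouvelle and G. Raoul. Local stability of perfect alignment for a spatially homogeneous kinetic model. \emph{J. Stat. Phys.}, 157:84--112, (2014).

\bibitem{FL} A. Frouvelle and J.-G. Liu. Dynamics in a kinetic model of oriented particles with phase transition. \emph{SIAM J. Math. Anal.}, 44:791--826, (2012).

\bibitem{KS} L. Kanzler and C. Schmeiser. Kinetic model for myxobacteria with directional diffusion. arXiv:2109.13184, (2021).

\bibitem{Rab} P. H. Rabinowitz. Some global results for nonlinear eigenvalue problems. \emph{J. Funct. Anal.}, 7:487--513, (1971).

\bibitem{Vaaler} J. D. Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.}, 12:183--216, (1985).

\bibitem{Vicsek} T. Vicsek, A. Czir\'ok, E. Ben-Jacob, I. Cohen and O. Shochet. Novel type of phase transition in a system of self-driven particles. \emph{Phys. Rev. Lett.}, 75:1226--1229, (1995).

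\end{thebibliography}

\end{document}
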